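\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,lmodern}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Piv}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bom}{\boldsymbol{\omega}}

\begin{document}
\title[Correlations of sequences of superpolynomial growth]{Correlations of all orders for dilated sequences of superpolynomial growth}
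\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Zaharescu proved in 2002 that almost all dilates of a lacunary integer sequence have Poissonian correlations of every order modulo one. They also observed that the underlying variance bound fails for sequences of polynomial growth. We settle the whole intermediate range for sequences given by functions from a Hardy field: any superpolynomial growth, however slow, makes all correlations of almost every dilate Poissonian. The result covers the partition numbers. The same proof shows that the $k$-point correlation of $(\alpha n^{\theta})_{n\ge1}$ is Poissonian for almost every $\alpha$ once the real exponent $\theta$ is large in terms of $k$. The main step is to show, by the determinant method, that very few terms of such a sequence lie close to rational combinations of boundedly many given real numbers with coefficients of polynomial height.
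\end{abstract}
\maketitle

\section{Introduction}

Let $(a_n)_{n\ge1}$ be a sequence of distinct integers. By a theorem of Weyl, the dilated sequence $(\alpha a_n)_{n\ge1}$ is uniformly distributed modulo one for almost every real $\alpha$. Much less is known about the way in which its first $N$ terms are arranged at distances of order $1/N$. On this scale the arithmetic of $(a_n)$ matters, and the standard way to measure the arrangement is through correlations.

For $k\ge2$, write $\B_k=\B_k(N)$ for the set of $k$-tuples of distinct elements of $\{1,\dots,N\}$. Given a real sequence $\vartheta=(\vartheta_n)_{n\ge1}$ and a compactly supported function $f$ on $\R^{k-1}$, put
\[
R_k(f,\vartheta,N)=\frac1N\sum_{\bx\in\B_k}\sum_{\bh\in\Z^{k-1}}
f\bigl(N\bigl((\vartheta_{x_1}-\vartheta_{x_2},\dots,\vartheta_{x_{k-1}}-\vartheta_{x_k})-\bh\bigr)\bigr).
\]
The $k$-point correlation of $\vartheta$ is called \emph{Poissonian} if $R_k(f,\vartheta,N)\to\int f$ for every $f\in C_c^\infty(\R^{k-1})$. Independent uniform random points have this property almost surely. The correlations of all orders together determine the local statistics of a sequence. If they are all Poissonian, then every moment of the number of points in a random arc of length $s/N$ tends to the corresponding Poisson moment, and the normalized gaps are asymptotically exponentially distributed \cite[Appendix A]{KR}.

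Rudnick and Zaharescu \cite{RZ} showed that if $(a_n)$ is a lacunary sequence of positive integers, meaning that $\liminf a_{n+1}/a_n>1$, then all correlations of $(\alpha a_n)$ are Poissonian for almost every $\alpha$. Chaubey and Yesha \cite{CY} extended this to lacunary sequences of real numbers. Both proofs establish convergence in mean square. As Rudnick and Zaharescu pointed out, such convergence cannot hold for all $k$ under polynomial growth. Indeed, suppose that $a_n=O(n^A)$, $f\ge0$ and $f(0)>0$. Then $R_k\gg N^{k-1}$ for $0\le\alpha\le cN^{-A-1}$, so even the mean of $R_k$ over $\alpha\in[0,1]$ is unbounded when $k>A+2$.

This leaves the sequences which grow faster than every polynomial but are not lacunary, such as $e^{\sqrt n}$, $n^{\log n}$, or the number $p(n)$ of partitions of $n$. Growth alone is not sufficient here. A sequence made of long runs of consecutive integers can grow arbitrarily fast and still have additive energy of maximal order, and then the metric statement fails already for $k=2$ \cite[Appendix]{ALL}. A natural class without such irregularities is given by Hardy fields, that is, fields of germs of real functions at $+\infty$ which are closed under differentiation. Every function built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$ belongs to one. We prove that in this class superpolynomial growth is always enough.

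\begin{thm}\label{thm:hardy}
Let $F$ be a positive function from a Hardy field such that
\[
\lim_{x\to\infty}\frac{\log F(x)}{\log x}=\infty\qquad\text{and}\qquad \log F(x)=O(x).
\]
Let $(a_n)$ be one of the sequences $(F(n))$, $(\lfloor F(n)\rfloor)$ or $(p(n))$. Then, for almost every $\alpha\in\R$, the correlations of $(\alpha a_n)_{n\ge1}$ of all orders $k\ge2$ are Poissonian.
\end{thm}

The second assumption only excludes lacunary sequences. The first allows growth as slow as $n^{\log\log\log n}$, with any number of iterated logarithms. We obtain convergence in mean square as well, and for that statement the first assumption is necessary by the observation above. For a single value of $k$, sufficiently fast polynomial growth is enough.

\begin{thm}\label{thm:powers}
For each $k\ge2$ there is $\theta_k$ such that, for every real $\theta\ge\theta_k$ and almost every $\alpha\in\R$, the sequences $(\alpha n^\theta)_{n\ge1}$ and $(\alpha\lfloor n^\theta\rfloor)_{n\ge1}$ have Poissonian $k$-point correlation.
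\end{thm}

Both theorems come from one result, whose hypothesis says that the sequence locally resembles an exponential function.

\begin{defn}\label{def:regular}
Let $K\ge10$ be an integer. A real sequence $(a_n)$ is \emph{$K$-regular} if there is a positive function $F\in C^K([x_0,\infty))$ such that $\lambda=F'/F$ is positive and bounded,
\begin{equation}\label{eq:reg}
\Bigl|\frac{F^{(j)}(x)}{\lambda(x)^jF(x)}-1\Bigr|\le\frac1K\qquad(2\le j\le K,\ x\ge x_0),
\end{equation}
and $a_n=F(n)(1+O(n^{-K}))$.
\end{defn}

\begin{thm}\label{thm:main}
For every $k\ge2$ and $0<\eta\le1$ there is $K=K(k,\eta)$ with the following property. Let $(a_n)$ be $K$-regular, let $(m_n)$ be a strictly increasing sequence of positive integers with $m_n=n^{1+o(1)}$, and put $\vartheta(\alpha)=(\alpha a_{m_n})_{n\ge1}$. Let $\mu$ be a Borel probability measure on $\R$ with $\widehat\mu(t)=O(|t|^{-\eta})$. Then
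\begin{equation}\label{eq:variance}
\int\Bigl|R_k(f,\vartheta(\alpha),N)-\int_{\R^{k-1}}f\Bigr|^2\,\mathrm d\mu(\alpha)=O\bigl(N^{-1/(8k)}\bigr)
\end{equation}
for every $f\in C_c^\infty(\R^{k-1})$, and the $k$-point correlation of $\vartheta(\alpha)$ is Poissonian for $\mu$-almost every $\alpha$.
\end{thm}

In particular, Theorem \ref{thm:hardy} remains true when $n$ is restricted to the primes. Its conclusion also holds for uncountably many badly approximable $\alpha$, since Kaufman \cite{Ka} constructed a measure with polynomial Fourier decay on these numbers.

We briefly compare these statements with other work. The pair correlation of $(\alpha n^\theta)$ is Poissonian for almost every $\alpha$ by Rudnick and Sarnak \cite{RS} for integers $\theta\ge2$, and by Aistleitner, El-Baz and Munsch \cite{AEM} for real $\theta>1$. Lutsko, Rome and Technau \cite{LRT} recently treated the $k$-point correlation for integer exponents which are large in terms of $k$. The new content of Theorem \ref{thm:powers} is thus the case of non-integer $\theta$ and $k\ge3$. When the random parameter is placed in the exponent, Technau and Yesha \cite{TY} handled each fixed order for $(n^\alpha)$ with almost every large $\alpha$. Aistleitner, Baker, Technau and Yesha \cite{ABTY} handled all orders for sequences $(e^{\alpha b_n})$ of superpolynomial growth. In those two papers a linear relation between the terms does not persist as $\alpha$ varies. A dilation preserves every such relation, and so the relations have to be counted. Among deterministic sequences, Lutsko and Technau \cite{LT} proved that all correlations of $\alpha(\log n)^A$ are Poissonian for $A>1$ and $\alpha>0$. Our method does not reach all orders for a fixed power $n^\theta$.

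\section{Outline of the argument}

As in \cite{RZ}, Poisson summation reduces \eqref{eq:variance} to a counting problem. For $\ell\le2k$ we need a bound $O(N^{\ell-\delta})$, with $\delta>0$, for the number of solutions of
\begin{equation}\label{eq:relation}
|u_1a_{n_1}+\dots+u_\ell a_{n_\ell}|\le N^B,\qquad u_1+\dots+u_\ell=0.
\end{equation}
Here $\bn\in\B_\ell$, the exponent $B$ is fixed, and $\bu$ is a non-zero integer vector of size at most about $N$. In the lacunary case only $O(\log N)$ terms are within a power of $N$ of any given term. In our setting this may be true of almost all of the first $N$ terms, so comparing sizes gives little.

The substitute is Proposition \ref{prop:few}. It says that, given boundedly many real numbers, only $O(N^\eps)$ of the terms $a_1,\dots,a_N$ are close to rational combinations of them with coefficients of polynomial height. Consequently, at most about $N^{\ell-\rho}$ tuples $\bn$ satisfy $\rho$ independent relations. A tuple whose relations span a space of dimension $\rho$ has at most about $N^\rho$ of them. This gives $N^{\ell+\eps}$ solutions in total, which just fails to be enough. However, a tuple with nearly $N^\rho$ relations has one with very small coefficients, and Jarn\'ik's argument \cite{Ja} for lattice points on convex curves then saves a power of $N$.

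Proposition \ref{prop:few} is an approximate analogue of Pila's estimate \cite{Pi} for points of a definable set with coordinates in a finite-dimensional $\mathbb Q$-vector space; see also \cite{BD}. Approximate counting on definable sets was developed by Habegger \cite{Hab}, and Harrison \cite{Har} used o-minimal counting for additive relations between irrational powers. We give a direct proof which needs no definability. It combines the determinant method of Bombieri and Pila \cite{BP}, an induction on dimension as in \cite{PW}, and a division step like that of Binyamini and Novikov \cite{BN}. The required transcendence input is a variant of the repulsion principle of \cite{TY,ABTY}, by which the first few derivatives of an exponential polynomial cannot all be small at one point.

\section{Preliminaries}

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. The norm $\|\cdot\|$ of a vector or a polynomial is the largest modulus of an entry or coefficient. Throughout, $(a_n)$ is $K$-regular, $F$ and $\lambda$ are as in Definition \ref{def:regular}, and $N$ is sufficiently large. Implied constants may depend on the data in Theorem \ref{thm:main} and on the parameters declared as fixed in a statement. The phrase ``if $K$ is large'' means that $K$ exceeds a bound depending \emph{only} on those fixed parameters, and not on the sequence.

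\subsection{Regular sequences}
For $x\ge x_0$ we call $I_x=[x,x+1/\lambda(x)]$ a \emph{block}, and we rescale $F$ on it by setting
\[
g_x(s)=\frac{F(x+s/\lambda(x))}{F(x)}\qquad(0\le s\le1).
\]

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] For large $x$ we have $\lambda(x)\ge1/x$ and $F(x)\gg x^{K/2}$.
\item[(ii)] For large $n$, both $a_{n+1}-a_n$ and $a_{n+1}-2a_n+a_{n-1}$ are positive and $\gg n^{K/2-2}$.
\item[(iii)] We have $\log g_x(1)\ge1/2$. Moreover $|g_x^{(j)}(s)-e^s|\le C_j/K$ for $0\le j\le K$ and $0\le s\le1$, where $C_j$ depends only on $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(1/\lambda)'=1-F''/(\lambda^2F)$, condition \eqref{eq:reg} gives $|(1/\lambda)'|\le1/K$. Hence $\lambda(x)\ge K/(2x)$ for large $x$, and (i) follows by integration.

As $\lambda$ is bounded, $F$ changes by a bounded factor on $[n-1,n+1]$. On this interval $F'$ and $F''$ are therefore $\gg n^{-2}F(n)$, and the same is true of the first and second differences of $F$. Passing from $F$ to $(a_n)$ changes these differences by $O(n^{-K}F(n))$. This proves (ii).

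Finally, let $y=x+s/\lambda(x)$. The bound for $(1/\lambda)'$ gives $|\lambda(x)/\lambda(y)-1|\le1/K$. Now $(\log g_x)'(s)=\lambda(y)/\lambda(x)$, so $\log g_x(1)\ge1/2$ and $|\log g_x(s)-s|\le2/K$. By \eqref{eq:reg}, the ratio of $g_x^{(j)}(s)$ to $(\lambda(y)/\lambda(x))^jg_x(s)$ is within $1/K$ of $1$. This proves (iii).
\end{proof}

\subsection{Degrees of varieties}
We use two standard facts about an irreducible complex affine variety $W$ of dimension $d$ and degree at most $q$; see \cite{He}. First, the closure of the image of $W$ under an affine map has degree at most $q$. Second, if a polynomial of degree at most $D$ does not vanish identically on $W$, then its zero set in $W$ has at most $qD$ irreducible components, each of dimension $d-1$ and degree at most $qD$.

\section{Repulsion and auxiliary polynomials}

In this section $x\le N$ is large enough for Lemma \ref{lem:basic}(i) to apply, and $g=g_x$. For an integer $n\in I_x$ we put $s_n=\lambda(x)(n-x)$. The points $s_n$ lie in $[0,1]$ and are $1/N$-separated, and $g(s_n)=F(n)/F(x)$. All estimates are uniform in $x$.

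\begin{lem}[Repulsion]\label{lem:repulsion}
Fix $q\ge1$, put $J=(q+1)^2$, and suppose that $K$ is large. For every real polynomial $Q(s,t)$ of degree at most $q$, all but $O(1)$ integers $n\in I_x$ satisfy
\[
|Q(s_n,g(s_n))|\gg\|Q\|\,N^{-J}.
\]
\end{lem}

\begin{proof}
We may assume that $\|Q\|=1$. The function $\psi_0(s)=Q(s,e^s)$ is a non-zero solution of the linear differential equation
\[
\prod_{i=0}^q\Bigl(\frac{\mathrm d}{\mathrm ds}-i\Bigr)^{q+1}\psi_0=0,
\]
which has order $J$. Hence $\psi_0,\dots,\psi_0^{(J-1)}$ have no common zero. By compactness in $(Q,s)$ there is $c=c(q)>0$ such that $\max_{j<J}|\psi_0^{(j)}(s)|\ge3c$ on $[0,1]$.

Let $\psi(s)=Q(s,g(s))$. If $K$ is large, Lemma \ref{lem:basic}(iii) gives $\max_{j<J}|\psi^{(j)}(s)|\ge2c$, and it shows that the derivatives of $\psi$ up to order $J$ are bounded. We can thus cover $[0,1]$ by $O(1)$ intervals, on each of which $|\psi^{(j)}|\ge c$ for a single $j<J$.

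Take any $j+1$ of the points $s_n$ in such an interval. The divided difference of $\psi$ at these points has modulus at least $c/j!$ by the mean value theorem, and at most $(j+1)N^j\max|\psi(s_n)|$ by separation. So at most $j$ points $s_n$ of the interval satisfy $|\psi(s_n)|<cN^{-j}/(j+1)!$.
\end{proof}

The next lemma replaces an approximate equation involving $g$ by a small number of exact algebraic equations.

\begin{lem}\label{lem:aux}
Fix integers $d,q\ge1$ and real numbers $B\ge1$, $\eps>0$. There are $A$ and $D$, depending only on these parameters, for which the following holds if $K$ is large. Let $G(s,t,\by)$ be a real polynomial with $\|G\|=1$, of degree at most $q$ in $(s,t)$ and homogeneous of degree $q$ in $\by=(y_0,\dots,y_{d-1})$. Then there are $O(N^\eps)$ non-zero polynomials $P(X,\by)$, homogeneous in $\by$ and of total degree at most $2D$, such that every solution $(n,\by)\in\Z\times\Z^d$ of
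\begin{equation}\label{eq:approx}
n\in I_x,\qquad\|\by\|\le N^B,\qquad|G(s_n,g(s_n),\by)|\le N^{-A}
\end{equation}
is a zero of one of them.
\end{lem}

\begin{proof}
A polynomial of degree at most $q$ in $d-1$ variables is determined by its values on $\{0,\dots,q\}^{d-1}$. By equivalence of norms, some $\bv$ in this set satisfies $\|G(\cdot,\cdot,1,\bv)\|\gg1$. We take $y_0$ and $y_i-v_iy_0$, $1\le i<d$, as new coordinates. After this unimodular change we have $\|\by\|\ll N^B$ and $\|G\|\ll1$, and the coefficient $Q(s,t)$ of $y_0^q$ in $G$ satisfies $\|Q\|\asymp1$. The $O(1)$ exceptional integers $n$ in Lemma \ref{lem:repulsion} are covered by the polynomials $X-n$. We may therefore restrict to solutions with
\begin{equation}\label{eq:leading}
|Q(s_n,g(s_n))|\gg N^{-J}.
\end{equation}

Choose an integer $D\ge q$ so large that $T=\lfloor D^2/(2qd)\rfloor$ satisfies
\begin{equation}\label{eq:choice}
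\eps T/2>(B+J+1)D.
\end{equation}
Put $A=\eps T$, and assume that $K\ge T$. Divide $[0,1]$ into $O(N^\eps)$ intervals of length at most $N^{-\eps}$, and consider the solutions for which $s_n$ lies in one of them, with left endpoint $\sigma$. We show that a single polynomial covers these solutions.

There are $M=D\binom{D+d-1}{d-1}$ monomials $X^i\by^\nu$ with $0\le i<D$ and $|\nu|=D$. Take any $M$ of our solutions, and let $\Delta=\det(n^i\by^\nu)\in\Z$, with rows indexed by the solutions and columns by the monomials. It suffices to prove that $\Delta=0$ for every such choice. The vectors $(n^i\by^\nu)_{i,\nu}$ then lie in a hyperplane, whose equation is the required polynomial.

Suppose that $\Delta\ne0$, and let $\Delta^*$ be the determinant with entries $Q(s_n,g(s_n))^Ds_n^i\by^\nu$. Column operations give $\det(s_n^i\by^\nu)=\lambda(x)^{M(D-1)/2}\Delta$. From $\lambda(x)\ge1/N$ and \eqref{eq:leading} we obtain
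\begin{equation}\label{eq:lower}
|\Delta^*|\gg N^{-(J+1)DM}.
\end{equation}

For an upper bound, divide by $G$ with respect to the variable $y_0$. Each step of the division costs one factor $Q$, and at most $D$ steps are needed. Thus
\[
Q^D\by^\nu=GH_\nu+L_\nu,
\]
where $H_\nu$ and $L_\nu$ are polynomials in $(s,t,\by)$ of bounded degree and norm. They are homogeneous in $\by$ of degrees $D-q$ and $D$, and $L_\nu$ has degree less than $q$ in $y_0$. Let $M'$ be the number of multi-indices $\nu'$ with $|\nu'|=D$ and $\nu_0'<q$. Then $M'=0$ if $d=1$, and otherwise
\[
M'\le q\binom{D+d-2}{d-2}\le\frac{qdM}{D^2}.
\]
In both cases $TM'\le M/2$.

By Lemma \ref{lem:basic}(iii), the coefficient of each $\by^{\nu'}$ in $s^iL_\nu(s,g(s),\by)$ has bounded derivatives up to order $T$. We replace it by its Taylor polynomial of degree $T-1$ at $\sigma$, and we estimate the term $GH_\nu$ by \eqref{eq:approx}. It follows that, up to an error $O(N^{BD-\eps T})$ in each entry, every column of $\Delta^*$ is a linear combination of the $TM'$ columns
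\[
\bigl((s_n-\sigma)^\tau\by^{\nu'}\bigr),\qquad0\le\tau<T,\quad|\nu'|=D,\quad\nu_0'<q.
\]
Our matrix is therefore the sum of a matrix of rank at most $M/2$ with entries $O(N^{BD})$ and a matrix with entries $O(N^{BD-\eps T})$. Expand $\Delta^*$ by multilinearity. Each non-zero term takes at least $M/2$ columns from the second matrix, so
\[
|\Delta^*|\ll N^{BDM-\eps TM/2}.
\]
In view of \eqref{eq:choice}, this contradicts \eqref{eq:lower} for large $N$.
\end{proof}

\section{Counting linear relations}

We start with the estimate described in the outline. Its uniformity in $\bom$ is essential, because the entries of $\bom$ will themselves be terms of the sequence.

\begin{prop}\label{prop:few}
Fix an integer $r\ge1$ and real numbers $B\ge1$, $0<\eps<1$, and suppose that $K$ is large. Then, uniformly in $\bom\in\R^r$, there are $O(N^\eps)$ indices $n\le N$ for which
\begin{equation}\label{eq:dependent}
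|y_0a_n-y_1\omega_1-\dots-y_r\omega_r|\le N^B
\end{equation}
has a solution $\by\in\Z^{r+1}$ with $y_0\ne0$ and $\|\by\|\le N^B$.
\end{prop}

\begin{proof}
Let $S$ be the set of such indices with $n>N^\eps$, and choose one solution $\by(n)$ for each $n\in S$. By Lemma \ref{lem:basic}, the sequence is increasing on $S$, and $a_n\asymp F(n)\gg N^{\eps K/2}$ there.

\medskip\noindent\textbf{Step 1: reduction to one block.}
Let $n_0>\dots>n_r$ be elements of $S$. By Cramer's rule, the $r+1$ vectors $(y_1(n_i),\dots,y_r(n_i))\in\Z^r$ satisfy a non-trivial linear relation with integer coefficients $c_i=O(N^{rB})$. Then \eqref{eq:dependent} gives
\[
\sum_{i=0}^rc_i\,y_0(n_i)\,a_{n_i}=O(N^{(r+1)B}).
\]
Let $i$ be the least index with $c_i\ne0$. If $K$ is large, the lower bound for $a_{n_r}$ excludes $i=r$. Hence $i<r$ and $a_{n_i}\ll N^{(r+1)B}a_{n_{i+1}}$.

Thus any $r+1$ of the numbers $\log F(n)$, $n\in S$, include two at distance $O(\log N)$. These numbers can therefore be covered by $r$ intervals of length $O(\log N)$. Since $\log F$ increases by at least $1/2$ across each block, a greedy choice covers $S$ by $O(\log N)$ blocks $I_x$ with $x\in S$.

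\medskip\noindent\textbf{Step 2: counting in a block.}
Fix one of these blocks, and put $\bom'=\bom/F(x)$. For $n\in S\cap I_x$ let $\bz(n)=(y_1(n),\dots,y_r(n))/y_0(n)$. Dividing \eqref{eq:dependent} by $y_0F(x)$ and using $a_n=F(n)(1+O(n^{-K}))$, we find
\begin{equation}\label{eq:close}
\bom'\cdot\bz(n)=g(s_n)+O(N^{B-\eps K/2}).
\end{equation}
Put $\eps'=\eps/(r+2)$. We claim that for fixed $0\le d\le r+1$ and $q\ge1$, and for large $K$, every irreducible variety $W\subseteq\mathbb C^{1+r}$ of dimension $d$ and degree at most $q$ contains $O(N^{d\eps'})$ of the points $(n,\bz(n))$.

We use induction on $d$, and denote the coordinates by $X,z_1,\dots,z_r$. If $X$ is constant on $W$, and in particular if $d=0$, then $W$ contains at most one of the points. Otherwise we may renumber the $z_i$ so that $X,z_1,\dots,z_{d-1}$ are algebraically independent on $W$. The image of $W$ under the affine map
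\[
(X,\bz)\longmapsto\bigl(\lambda(x)(X-x),\ \bom'\cdot\bz,\ z_1,\dots,z_{d-1}\bigr)\in\mathbb C^{d+1}
\]
lies in the zero set of a non-zero polynomial of degree at most $q$. Scale this polynomial so that a coefficient of largest modulus equals $1$, and let $G_0$ be obtained by taking the real parts of its coefficients. Then $\|G_0\|=1$, and $G_0$ vanishes at the images of the real points of $W$. Set
\[
G(s,t,y_0,\dots,y_{d-1})=y_0^q\,G_0(s,t,y_1/y_0,\dots,y_{d-1}/y_0).
\]
Whenever $(n,\bz(n))\in W$, it follows from \eqref{eq:close} that
\[
G\bigl(s_n,g(s_n),y_0(n),\dots,y_{d-1}(n)\bigr)\ll N^{(q+1)B-\eps K/2}.
\]
For large $K$ we can therefore apply Lemma \ref{lem:aux} with $\eps'$ in place of $\eps$. Our points in $W$ lie on $O(N^{\eps'})$ hypersurfaces $P(X,1,z_1,\dots,z_{d-1})=0$ of degree at most $2D$. By algebraic independence, none of these contains $W$. The points thus lie on $O(N^{\eps'})$ irreducible varieties of dimension $d-1$ and degree at most $2Dq$. As $D$ depends only on the fixed parameters, the induction hypothesis applies to these varieties, and the claim follows.

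Taking $W=\mathbb C^{1+r}$ and summing over the blocks gives $\#S\ll N^{(r+1)\eps'}\log N\ll N^\eps$.
\end{proof}

For a relation with prescribed coefficients, convexity provides a further saving.

\begin{lem}\label{lem:convex}
Fix $\ell\ge2$ and $B\ge1$, and suppose that $K$ is large. Uniformly in non-zero $\bw\in\Z^\ell$ with $w_1+\dots+w_\ell=0$, the number of $\bn\in\B_\ell$ with $|\sum_iw_ia_{n_i}|\le2N^B$ is $O(N^{\ell-4/3})$.
\end{lem}

\begin{proof}
A vanishing entry of $\bw$ contributes a factor of at most $N$, so we may assume that all entries are non-zero. By Lemma \ref{lem:basic}(ii), the first and second differences of the sequence exceed $10N^B$ at all indices $n\ge N^{1/3}-1$. If $\ell=2$, then $w_1=-w_2$ and $|a_{n_1}-a_{n_2}|\le2N^B$. This forces $n_1,n_2\le N^{1/3}$, which gives the assertion.

If $\ell\ge3$, two entries have the same sign, and we may assume that $w_1,w_2>0$. After fixing $n_3,\dots,n_\ell$, it remains to show that for every real $c$ the inequality
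\[
|w_1a_x+w_2a_y-c|\le2N^B
\]
has $O(N^{2/3})$ solutions in positive integers $x,y\le N$. Each $x$ admits at most one $y>N^{1/3}$, and conversely. So there are $O(N^{2/3})$ solutions with $\min(x,y)\le N^{1/3}$. The others can be listed as $(x_i,y_i)$, $0\le i\le L$, with $x_i$ strictly increasing and $y_i$ strictly decreasing. They satisfy
\begin{equation}\label{eq:step}
|w_1(a_{x_{i+1}}-a_{x_i})-w_2(a_{y_i}-a_{y_{i+1}})|\le4N^B.
\end{equation}

Suppose that the steps $(x_{i+1}-x_i,y_i-y_{i+1})$ coincide for two indices $i<j$. On passing from $i$ to $j$, the first bracket in \eqref{eq:step} increases by more than $10N^B$ while the second decreases. This is impossible. The steps are therefore $L$ distinct pairs of positive integers, so the sum of all their entries is $\gg L^{3/2}$. This sum is at most $2N$, whence $L\ll N^{2/3}$.
\end{proof}

We can now count the solutions of \eqref{eq:relation}. Given $B$ and $\eps$, put $U=4N^{1+\eps}$. For $\bn\in\B_\ell$, let $\U(\bn)$ be the set of $\bu\in\Z^\ell$ with $0<\|\bu\|\le U$ which satisfy \eqref{eq:relation}, and let
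\[
Z_\ell(N)=\sum_{\bn\in\B_\ell}\#\U(\bn).
\]

\begin{prop}\label{prop:relations}
Fix $\ell\ge2$, $B\ge1$ and $0<\eps<1$, and put $\delta=1/(3\ell+3)$. If $K$ is large, then
\[
Z_\ell(N)\ll N^{\ell-\delta+2\ell\eps}.
\]
\end{prop}

\begin{proof}
Suppose that $\U(\bn)$ is non-empty, and let $\rho$ be the dimension of its span, so that $1\le\rho\le\ell-1$. Form a matrix whose rows are $\rho$ independent elements of $\U(\bn)$, and choose a set $\Piv$ of $\rho$ columns with non-zero minor. An element of the span is determined by its coordinates in $\Piv$, and hence $\#\U(\bn)\ll U^\rho$. There are $O(1)$ possibilities for $\rho$ and $\Piv$, and we fix one.

Multiply the $\rho$ relations by the adjugate of the chosen square submatrix. For each $i\in\Piv$ we obtain integers $y_0\ne0$ and $y_j$, all of size $O(U^\ell)$, such that
\[
y_0a_{n_i}-\sum_{j\notin\Piv}y_ja_{n_j}=O(U^\ell N^B).
\]
By Proposition \ref{prop:few}, with $B+2\ell$ in place of $B$, once the $n_j$ with $j\notin\Piv$ are given there are $O(N^\eps)$ choices for each $n_i$ with $i\in\Piv$. We distinguish two cases.

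\medskip\noindent\textbf{Case 1, $\#\U(\bn)\le U^\rho N^{-\delta}$.}
The contribution of these tuples is
\[
\ll N^{\ell-\rho}\cdot N^{\rho\eps}\cdot U^\rho N^{-\delta}\ll N^{\ell-\delta+2\ell\eps}.
\]

\noindent\textbf{Case 2, $\#\U(\bn)>U^\rho N^{-\delta}$.}
Let $\Piv'$ be obtained from $\Piv$ by deleting its least element. By the pigeonhole principle, $\gg UN^{-\delta}$ elements of $\U(\bn)$ have the same coordinates in $\Piv'$. They lie on a line segment of length $O(U)$. Two of them therefore differ by a non-zero vector $\bw$ with $\|\bw\|\ll N^\delta$. This vector vanishes on $\Piv'$, its entries sum to zero, and $|\sum_iw_ia_{n_i}|\le2N^B$.

There are $O(N^{\ell\delta})$ possibilities for $\bw$. For each one, Lemma \ref{lem:convex} leaves $O(N^{\ell-\rho-1/3})$ choices for the $\ell-\rho+1$ entries of $\bn$ outside $\Piv'$. Each entry in $\Piv'$ can then be chosen in $O(N^\eps)$ ways. The contribution is thus
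\[
\ll N^{\ell\delta}\cdot N^{\ell-\rho-1/3}\cdot N^{\rho\eps}\cdot U^\rho\ll N^{\ell+\ell\delta-1/3+2\ell\eps}=N^{\ell-\delta+2\ell\eps}.\qedhere
\]
\end{proof}

\section{Variance estimates}

\begin{prop}\label{prop:variance}
Fix $k\ge2$ and $0<\eta\le1$. If $K$ is large, then \eqref{eq:variance} holds for all $(m_n)$, $\mu$ and $f$ as in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Put $B=4k/\eta$, and choose $\eps=\eps(k)>0$ such that
\begin{equation}\label{eq:eps}
\frac1{6k+3}-4k\eps>\frac1{8k}.
\end{equation}
We take $K$ so large that Proposition \ref{prop:relations} applies for all $k\le\ell\le2k$. Write $b_n=a_{m_n}$. For $\bh\in\Z^{k-1}$ let
\[
\bv(\bh)=(h_1,h_2-h_1,\dots,h_{k-1}-h_{k-2},-h_{k-1})\in\Z^k.
\]
This map is injective, and the entries of $\bv(\bh)$ sum to zero. Poisson summation, the rapid decay of $\widehat f$ and the formula $\#\B_k=N^k+O(N^{k-1})$ give, uniformly in $\alpha$,
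\[
R_k(f,\vartheta(\alpha),N)-\int f=\frac1{N^k}\sum_{\bx\in\B_k}\ \sum_{0<\|\bh\|\le N^{1+\eps}}\widehat f\Bigl(\frac{\bh}N\Bigr)e\Bigl(\alpha\sum_iv_i(\bh)b_{x_i}\Bigr)+O(N^{-1}).
\]
The left-hand side of \eqref{eq:variance} is therefore
\begin{equation}\label{eq:expanded}
\ll N^{-2}+N^{-2k}\sum_{\bx,\bx'\in\B_k}\sum_{\bv,\bv'}\Bigl|\widehat\mu\Bigl(\sum_iv_ib_{x_i}-\sum_iv_i'b_{x_i'}\Bigr)\Bigr|,
\end{equation}
where $\bv$ and $\bv'$ run over the non-zero integer vectors of norm at most $U/2=2N^{1+\eps}$ whose entries sum to zero. There are $O(N^{4k-4})$ pairs $(\bv,\bv')$. Hence the terms in which the argument of $\widehat\mu$ exceeds $N^B$ in modulus contribute $O(N^{4k-4-\eta B})=O(N^{-4})$ to \eqref{eq:expanded}. For the remaining terms we use $|\widehat\mu|\le1$, so it suffices to count them.

There are $O(1)$ patterns of coincidences between the entries of $\bx$ and those of $\bx'$. Fix a pattern with $j$ coincidences, so that there are $\ell=2k-j$ distinct entries. After collecting equal terms, the argument of $\widehat\mu$ takes the form $\sum_{i\le\ell}u_ia_{n_i}$. Here $\bn\in\B_\ell(m_N)$ determines $\bx$ and $\bx'$, while $\|\bu\|\le U$ and $\sum_iu_i=0$. The pair $(\bv,\bv')$ is determined by $\bu$ and the $j$ entries of $\bv$ at the shared positions. Since $N\le m_N=N^{1+o(1)}$, Proposition \ref{prop:relations} shows that the number of terms with $\bu\ne0$ is
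\[
\ll U^jZ_\ell(m_N)\ll N^{2k-1/(6k+3)+4k\eps+o(1)}.
\]

If $\bu=0$, then $\bv$ is supported on the shared positions. As $\bv$ is non-zero and its entries sum to zero, we have $j\ge2$, and there are $O(U^{j-1})$ choices for $\bv$. The number of these terms is $\ll N^\ell U^{j-1}\ll N^{2k-1+k\eps}$. Inserting both counts into \eqref{eq:expanded} and using \eqref{eq:eps} completes the proof.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound \eqref{eq:variance} is Proposition \ref{prop:variance}. Almost everywhere convergence follows from it by the usual subsequence argument, as in \cite{RZ,TY}. Along $N_i=i^{9k}$ the variances are summable. Hence, for $\mu$-almost every $\alpha$, we have $R_k(f,\vartheta(\alpha),N_i)\to\int f$ for all $f$ in any prescribed countable subset of $C_c^\infty(\R^{k-1})$. Choose this subset to contain arbitrarily tight majorants and minorants of all boxes with rational vertices. Convergence along $(N_i)$ then holds for the indicator function of every box.

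Let $\Pi^-\subset\Pi\subset\Pi^+$ be compact boxes, each contained in the interior of the next. Since $N_{i+1}/N_i\to1$, for large $i$ and $N_i\le N\le N_{i+1}$ we have
\[
\frac{N_i}NR_k(1_{\Pi^-},\vartheta(\alpha),N_i)\le R_k(1_\Pi,\vartheta(\alpha),N)\le\frac{N_{i+1}}NR_k(1_{\Pi^+},\vartheta(\alpha),N_{i+1}).
\]
Letting $N\to\infty$, and then letting $\Pi^\pm$ approach $\Pi$, gives $R_k(1_\Pi,\vartheta(\alpha),N)\to\operatorname{vol}\Pi$. Approximation by step functions extends this to all $f\in C_c^\infty(\R^{k-1})$.
\end{proof}

For the other two theorems we take $m_n=n$, $\eta=1$ and a Gaussian measure $\mu$, which has the same null sets as Lebesgue measure. Only regularity remains to be checked.

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
We show that each of the sequences is $K$-regular for every $K$. Every element of a Hardy field has a limit in $[-\infty,\infty]$, and the field may be assumed to contain the function $x$. By l'H\^opital's rule, the two growth assumptions imply that $x\lambda(x)\to\infty$ and that $\lambda$ has a finite limit. The limit of $(1/\lambda)'$ must then be $0$, which means that $F''/F'\sim F'/F$. The function $F'=\lambda F$ satisfies the same growth assumptions as $F$. By induction, $F^{(j+1)}/F^{(j)}\sim\lambda$, and hence $F^{(j)}\sim\lambda^jF$, for every $j$. Thus \eqref{eq:reg} holds for each $K$ once $x_0$ is large enough. This deals with $(F(n))$, and also with $(\lfloor F(n)\rfloor)$ because $1/F(n)=O(n^{-K})$.

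For the partition numbers, the first term of the Hardy--Ramanujan--Rademacher series \cite{Ra} gives
\[
p(n)=\frac{\sqrt{12}}{24n-1}\Bigl(1-\frac1{\kappa(n)}\Bigr)e^{\kappa(n)}+O\bigl(e^{\kappa(n)/2}\bigr),\qquad\kappa(x)=\frac\pi6\sqrt{24x-1}.
\]
The main term is a function of the kind just treated, and the relative error is $O(n^{-K})$ for every $K$. Theorem \ref{thm:main} now applies for every $k$, and we take the union of the countably many exceptional sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
For $F(x)=x^\theta$ we have $\lambda(x)=\theta/x$ and
\[
\frac{F^{(j)}(x)}{\lambda(x)^jF(x)}=\prod_{i=0}^{j-1}\Bigl(1-\frac i\theta\Bigr).
\]
If $j\le K$ and $\theta\ge K^3$, this product lies in $[1-1/K,1]$. So $(n^\theta)$ and $(\lfloor n^\theta\rfloor)$ are $K$-regular, and we may take $\theta_k=K(k,1)^3$.
\end{proof}

\end{document}
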